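\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}

\begin{document}
\title{Effective economical bases of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1990, Erd\H os and Tetali proved by a random construction that for every $h$ there is a basis of order $h$ in which $n$ has $\asymp\log n$ representations. Kolountzakis showed that for $h=2$ such a basis can be computed up to $N$ in time polynomial in $N$. We prove this for every $h$, in a stronger form: membership of $n$ is decided deterministically in time $O(n^{\epsilon})$, and the basis is listed in time almost linear in the size of the list. We also construct, for every $h$, a basis with at most $\exp(O((\log n)^{3/4}))$ representations in which membership is decided in time polynomial in $\log n$.
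\end{abstract}

\maketitle

\section{Introduction}

In the 1950s, answering a question of Sidon, Erd\H os \cite{Er} showed that an additive basis of order two may represent every integer in very few ways. For $A\subset\NN=\{0,1,2,\dots\}$, let
$$
r_{A,h}(n)=|\{(a_1,\dots,a_h)\in A^h:\ a_1+\cdots+a_h=n\}|.
$$
His result is the case $h=2$ of the existence of a set $A$ with
\begin{equation}\label{ET}
\log n\ll r_{A,h}(n)\ll\log n\qquad(n\ge2).
\end{equation}
The general case was obtained in 1990 by Erd\H os and Tetali \cite{ETe}. Another proof is due to Vu \cite{Vu}, and T\'afula \cite{Ta} treated other rates of growth. In all these works $A$ is a random set, and the proof does not exhibit an example.

In 1995, Kolountzakis \cite{Ko} made the case $h=2$ effective: he found a set satisfying \eqref{ET} whose elements up to $N$ are produced by a deterministic algorithm in time $N^{O(1)}$. For $h=2$ the representations of an integer are disjoint, so that their number is a sum of independent variables. This fails for $h\ge3$, where the existence of such a set has, to our knowledge, remained open.

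Our first result settles this question for all $h$. Running times are counted in bit operations, and all algorithms are deterministic.

\begin{thm}\label{th1}
Let $h\ge2$ be an integer and $\epsilon>0$. There is a set $A\subset\NN$ satisfying \eqref{ET} such that
\begin{itemize}
\item[(i)] one can decide whether $n\in A$ in time $O(n^{\epsilon})$,
\item[(ii)] one can list $A\cap[0,N]$ in time $N^{1/h}(\log N)^{O(1)}$.
\end{itemize}
The implied constants depend only on $h$ and $\epsilon$.
\end{thm}

A basis of order $h$ has at least $N^{1/h}$ elements up to $N$, so (ii) is optimal apart from the power of the logarithm. In particular the algorithm has no time to inspect the $N$ integers whose representations it controls. This sublinear running time appears to be new even for $h=2$.

Erd\H os also asked for an \emph{explicit} basis with $n^{o(1)}$ representations. Following Jain, Pham, Sawhney and Zakharov \cite{JPSZ}, we call a set explicit if membership of $n$ can be decided in time $(\log n)^{O(1)}$. Starting from the modular bases of Ruzsa \cite{Ru}, which are specific to two summands, these authors found an explicit set with
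$$
1\le r_{A,2}(n)\le\exp\big(O(\log n/\log\log n)\big).
$$
They reach $\exp(O(\sqrt{\log n}))$ under the unproved assumption that large primes can be located in deterministic polynomial time. Our second result is unconditional, holds for every order, and saves a power of $\log n$ in the exponent.

\begin{thm}\label{th2}
Let $h\ge2$ be an integer. There is an explicit set $A\subset\NN$ such that
$$
1\le r_{A,h}(n)\le\exp\big(O_h((\log n)^{3/4})\big)\qquad(n\ge2).
$$
\end{thm}

As in \cite{JPSZ}, both constructions impose conditions on successive blocks of digits. In Theorem \ref{th1} these conditions leave gaps in the sumset, which we fill with logarithmically many translates. We choose them by the method of conditional expectations, the one used in \cite{Ko}, and we take from \cite{ETe} the idea of controlling sums of $h$ terms through a bound for sums of $h-1$ terms. In Theorem \ref{th2}, large primes are replaced by large extensions of a fixed finite field.

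Section \ref{sec2} collects the tools. Theorems \ref{th1} and \ref{th2} are proved in Sections \ref{sec3} and \ref{sec4}, which are independent of each other. Section \ref{sec5} describes what our methods leave open.

\section{Preparatory lemmas}\label{sec2}

We write $hX$ for the set of sums of $h$ elements of $X$. The first lemma provides sets which cover almost all residues with bounded multiplicity. It combines the classical power sum construction, which goes back to Erd\H os and Tur\'an \cite{ETu} for $h=2$, with a greedy covering as in Lorentz \cite{Lo}.

\begin{lem}\label{local}
Let $h\ge2$ and $\eta>0$. There is an integer $C=C(h,\eta)$ with the following property. For every $m\ge C$ one can compute, in time $O_{h,\eta}(m^{O(1)})$, a nonempty set of integers $S'\subset[0,m)$ such that, with $S=S'+\{0,m,2m\}$,
\begin{itemize}
\item[(i)] $|S|\le Cm^{1/h}$,
\item[(ii)] for $1\le j\le h$ and any $u$, the congruence $s_1+\cdots+s_j\equiv u\pmod m$ has at most $C$ solutions in $S^j$,
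\item[(iii)] all but at most $\eta m$ residues $u$ are \emph{regular}, meaning that $u-c\in hS'$ modulo $m$ for every integer $0\le c<2h$.
\end{itemize}
\end{lem}

\begin{proof}
For large $m$ there is a prime $p>h$ with $m^{1/h}/(2h)<p\le m^{1/h}/h$. Let
$$
B=\Big\{\sum_{j=1}^h(x^j\bmod p)(hp)^{j-1}:\ 0\le x<p\Big\}.
$$
A sum of $h$ elements of $B$ involves no carry in base $hp$ and is less than $m$. Its residue modulo $m$ therefore determines the first $h$ power sums of the parameters $x$ modulo $p$. By Newton's identities, it determines the parameters up to order. Thus each residue has at most $h!$ representations, and $hB$ occupies a proportion at least $\alpha=1/(h!(2h)^h)$ of the residues.

By averaging, any set of residues has a proportion at least $\alpha$ of its elements in some translate of $hB$. Fix $J$ with $(1-\alpha)^J\le\eta/(2h)$. After $J$ exhaustive searches we have $u_1,\dots,u_J$ such that the sets $hB+u_i$ leave at most $\eta m/(2h)$ residues uncovered. Let $S'$ be the set of least residues of $B+\{0,u_1,\dots,u_J\}$. Modulo $m$, the set $hS'$ contains every $hB+u_i$, which gives (iii). We have $|S|\le3(J+1)p$, and (ii) holds for $j=h$ with the bound $(3J+3)^hh!$. The case $j<h$ follows by fixing $h-j$ of the variables.
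\end{proof}

The next lemma is a form of the method of conditional expectations of Erd\H os and Selfridge \cite{ES} and Raghavan \cite{Ra}. Suppose that $x_1,x_2,\dots$ are chosen in turn from finite sets $\Omega_1,\Omega_2,\dots$, while we keep track of $R$ \emph{counters}. Each counter has a \emph{rate} $\theta>-1$ and a \emph{cap} $g>0$. At step $s$ it increases by $\varphi_s(x_s)$, where the function $\varphi_s:\Omega_s\to[0,g]$ depends on the counter and on $x_1,\dots,x_{s-1}$. Writing $\E$ for the uniform average, we define the \emph{value} and the \emph{mean} of the counter after $s$ steps by
$$
Z=\sum_{i\le s}\varphi_i(x_i)\qquad\text{and}\qquad\Lambda=\sum_{i\le s}\E\varphi_i.
$$
We also put
\begin{equation}\label{Phi}
\Phi_s=\sum_{\text{counters}}\ \prod_{i\le s}\frac{1+\theta\varphi_i(x_i)/g}{1+\theta\,\E\varphi_i/g}.
\end{equation}

\begin{lem}\label{greedy}
If each $x_s$ is chosen so as to minimize $\Phi_s$, then after every step each counter satisfies
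$$
Z\log(1+\theta)\le\theta\Lambda+g\log R.
$$
\end{lem}

\begin{proof}
The average of $\Phi_s$ over $x_s\in\Omega_s$ is $\Phi_{s-1}$, whence $\Phi_s\le\Phi_0=R$. The terms of \eqref{Phi} are positive, so each is at most $R$. For $0\le y\le1$ we have $(1+\theta)^y\le1+\theta y\le\exp(\theta y)$. Applying the first inequality to the numerators and the second to the denominators gives $(1+\theta)^{Z/g}\exp(-\theta\Lambda/g)\le R$.
\end{proof}

For Theorem \ref{th2} we need two known results. The first is the Hasse--Weil bound (see \cite[Chapter 5]{St}).

\begin{thm}[Weil]\label{weil}
A function field in one variable of genus $g$ with full constant field $\FF_Q$ has at least $Q+1-2g\sqrt Q$ places of degree one.
\end{thm}

\begin{thm}[Shoup \cite{Sh}]\label{shoup}
For a fixed prime $q$, an irreducible polynomial of degree $k$ over $\FF_q$ can be computed deterministically in time polynomial in $k$.
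\end{thm}

\section{Proof of Theorem \ref{th1}}\label{sec3}

Our set will be a union of translates $x+D$, where $D$ is built from Lemma \ref{local} and takes care of all the digits except the lowest and the highest ones. The integers $x$ will be very few, and each condition imposed on them will involve only a small proportion of their digits. This is what makes the algorithm fast.

\subsection{The shape of the set}
Let $b\ge1$ be an integer, to be fixed at the end in terms of $h$ and $\epsilon$. Put $\nu=4h3^b$, $\rho=1+1/\nu$ and $t=b\nu$, so that $2^b\le\rho^t\le3^b$. Define
$$
\ell_i=\lfloor\rho^i\rfloor,\qquad m_i=2^{\ell_{i+1}-\ell_i},\qquad M_e=2^{\ell_{e-t}}.
$$
For all large $e$ we have
\begin{equation}\label{sizes}
2m_e\le m_{e+1},\qquad m_e\le M_e^{1/(3h)},\qquad M_e\le2\cdot2^{\ell_e/2^b},\qquad\ell_{e+1}\ll\log M_e.
\end{equation}
Take $\eta=1/(16t)$ in Lemma \ref{local}, and let $S_i'$ and $S_i$ be the sets it gives for $m=m_i$. With the constant $C$ of that lemma, put
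$$
C_1=C^{ht},\qquad g_j=\big(9h2^h(t+4)C_1\big)^j,\qquad g=g_{h-1},\qquad K=288htg.
$$
Finally, let $e_0$ be sufficiently large. In this section, implied constants depend only on $h$ and $b$, and not on $e_0$.

For $e\ge e_0$ let
$$
D_e=\Big\{\sum_{i=e-t}^{e-1}2^{\ell_i}s_i:\ s_i\in S_i\Big\}.
$$
Since $S_i\subset[0,3m_i)$, a sum of terms $2^{\ell_i}s_i$ over distinct indices $i<j$ is less than $6\cdot2^{\ell_j}$.

\begin{lem}\label{tri}
Let $j\le h$, and let $I_1,\dots,I_j$ be sets of at most $t$ indices each, all in $[e_0-t,i_*)$. For any $w$, the congruence
$$
\sum_{r=1}^j\sum_{i\in I_r}2^{\ell_i}s_{i,r}\equiv w\pmod{2^{\ell_{i_*}}}
$$
has at most $C_1$ solutions with $s_{i,r}\in S_i$.
\end{lem}

\begin{proof}
At most $ht$ indices occur, and we go through them in increasing order. Once the variables of index less than $i$ are fixed, $\sum_rs_{i,r}$ is known modulo $m_i$. This leaves at most $C$ choices, by Lemma \ref{local} (ii).
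\end{proof}

We shall construct a sequence of integers called \emph{centres}. Two terms of the sequence are regarded as different centres even if they are equal as integers. The construction runs through the \emph{epochs} $e\ge e_0$, and in epoch $e$ through the \emph{scales} $\ell_e\le k<\ell_{e+1}$, in increasing order. At scale $k$ we put
$$
T_k=\big\lceil(KkM_e2^{k-\ell_e})^{1/h}\big\rceil.
$$
We choose $T_k$ centres \emph{of the first kind} in $[2^k,2^{k+1})$, and then $T_k$ centres \emph{of the second kind} in $[2^k,9h2^k)$. Let
$$
A'=\bigcup_{e\ge e_0}\ \bigcup_{x\text{ centre of epoch }e}(x+D_e).
$$
If $x$ has scale $k$ and epoch $e$, then
\begin{equation}\label{range}
x+D_e\subset[2^k,12h2^k).
\end{equation}

When working in epoch $e$ we write $M=M_e$, $H=2^{\ell_{e-1}}$ and
$$
\delta_i(x)=\lfloor x/2^{\ell_i}\rfloor\bmod m_i,\qquad v(x)=\lfloor x/2^{\ell_e}\rfloor.
$$
The endpoints of the two intervals above are multiples of $2^{\ell_e}$. Hence, for $x$ uniform in either interval, the coordinates
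\begin{equation}\label{coord}
x\bmod M,\quad\delta_{e-t}(x),\ \dots,\ \delta_{e-1}(x),\quad v(x)
\end{equation}
are independent and uniformly distributed in their ranges.

Next we cut the translates into parts that are constant modulo $M$. An \emph{$e$-piece} $P$ consists of a centre $x$ of some epoch $f\le e$, together with elements $s_i\in S_i$ for $f-t\le i<\min(f,e-t)$. Its \emph{position} is $\langle P\rangle=x+\sum2^{\ell_i}s_i$. If $f=e$, the piece is just the centre. A \emph{completion} of $P$ is a choice of the remaining $s_i$, $e-t\le i<f$. It gives an element of $x+D_f$ congruent to $\langle P\rangle$ modulo $M$. This element lies in
\begin{equation}\label{top}
\{Hz+w:\ z\in\Gamma(P),\ 0\le w<7H\},
\end{equation}
where $\Gamma(P)=\lfloor x/H\rfloor+S_{e-1}$ if $f=e$, and $\Gamma(P)=\{\lfloor x/H\rfloor\}$ if $f<e$.

\begin{lem}\label{mass}
Let $k$ be a scale of epoch $e$, and let $W_k$ be the sum of $|\Gamma(P)|$ over the $e$-pieces whose centre has scale at most $k$. However the centres are chosen,
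$$
W_k\ll(kM2^k/H)^{1/h}.
$$
\end{lem}

\begin{proof}
By Lemma \ref{local} (i), a centre of epoch $f$ belongs to $O((M/M_f)^{1/h})$ of the $e$-pieces. A scale $k'\le k$ of epoch $f$ thus gives $O((kM2^{k'-\ell_f})^{1/h})$ pieces.

If $f=e$, each has $|\Gamma(P)|\ll m_{e-1}^{1/h}$. The scale $k'$ then contributes $O((kM2^{k'}/H)^{1/h})$, and we sum over $k'\le k$.

If $f<e$, the whole epoch $f$ contributes $O((kMm_f)^{1/h})$. By \eqref{sizes} the sum over $f<e$ is $O((kMm_{e-1})^{1/h})$, and $m_{e-1}\le2^k/H$.
\end{proof}

In particular, the total number $W$ of $e$-pieces is $O((\ell_{e+1}Mm_e^2)^{1/h})$. By \eqref{sizes}, for large $e_0$,
\begin{equation}\label{few}
hW^{h-1}/M\le M^{-1/(4h)}.
\end{equation}

\subsection{Choice of the centres}
Each epoch has its own counters, which start from zero. We describe the increments caused by a new centre $x$ of epoch $e$. Tuples are ordered and may have repeated entries. A piece is \emph{earlier} if its centre was chosen before $x$. The index $y$ runs over the residues modulo $M$, and $k$ over the scales of the epoch.

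\medskip\noindent
\emph{Type I.} The counter $(c,j,y)$, where $1\le c\le h$ and $0\le j\le h-2$, has rate $\lfloor M^{1/(4h)}\rfloor$ and cap $g_j$. It increases by the number of $j$-tuples of earlier $e$-pieces with
$$
cx+\langle P_1\rangle+\cdots+\langle P_j\rangle\equiv y\pmod M.
$$

\noindent
\emph{Type II.} The counter $(k,y,z)$, where $0\le z<12h^22^k/H$, has rate $1$ and cap $g$. It moves only when $x$ has scale $k$. It then increases by the number of $(h-1)$-tuples of earlier $e$-pieces with
$$
x+\sum_r\langle P_r\rangle\equiv y\pmod M\quad\text{and}\quad z\in\Gamma(x)+\Gamma(P_1)+\cdots+\Gamma(P_{h-1}).
$$

\noindent
\emph{Type III.} Put $U=2^{k-\ell_e}$. The counter $(k,y,z)$, where $2hU\le z<8hU$, has rate $-1/2$ and cap $g$. It moves only when $x$ is of scale $k$ and of the second kind. Writing $x_h=x$, it then increases by the number of tuples $(x_1,\dots,x_{h-1})$ of centres of scale $k$ and of the first kind with
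$$
\sum_{r=1}^hx_r\equiv y\pmod M\quad\text{and}\quad\sum_{r=1}^hv(x_r)=z.
$$

\noindent
\emph{Type IV.} The counter $(k,y,z,i,w)$, where $(k,y,z)$ is as in Type III, $e-t\le i<e$ and $0\le w<m_i$, has rate $1$ and cap $g$. Among the tuples counted by the counter $(k,y,z)$ of Type III, it counts those for which $w-\sum_{r=1}^h\delta_i(x_r)$ is not regular modulo $m_i$.

\medskip
The number of counters is $R\ll\ell_{e+1}Mm_e^2$, so $R\le M^2$ for large $e_0$. We choose each centre in its interval so as to minimize the function \eqref{Phi} of the current epoch, breaking ties by a fixed rule. To apply Lemma \ref{greedy} we must check that the caps are respected.

\begin{prop}\label{caps}
At every step, and for every candidate $x$, each increment is at most the corresponding cap. Moreover, at all times in epoch $e$,
\begin{itemize}
\item[(i)] each counter $(c,j,y)$ of Type I has value at most $9hg_j$,
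\item[(ii)] for $0\le j\le h-1$ and every $y$, at most $g_j$ of the $j$-tuples of existing $e$-pieces have positions adding up to $y$ modulo $M$.
\end{itemize}
\end{prop}

\begin{proof}
An increment of Type I counts $j$-tuples whose positions add up to $y-cx$ modulo $M$. The other increments count some of the $(h-1)$-tuples whose positions add up to $y-x$. Thus (ii) implies that the caps are respected at the next step. By induction, it suffices to prove (i) and (ii) assuming that the caps were respected at all previous steps.

The congruence $cx\equiv w\pmod M$ has at most $h$ solutions, and the epoch has at most $W$ steps. A counter of Type I therefore has mean $\Lambda\le hW^{h-1}/M$, so that $\theta\Lambda\le1$ by \eqref{few}. Lemma \ref{greedy} gives
$$
\frac{Z\log M}{4h}\le1+2g_j\log M.
$$
This proves (i), in the current epoch and in all the preceding ones.

Statement (ii) is trivial for $j=0$. For $j\ge1$, consider the tuples in (ii) whose most recent centre $x$ belongs to a given epoch $f$. Forgetting the $s_i$ with $i\ge f-t$ turns such a tuple into a tuple of $f$-pieces whose positions add up to $y$ modulo $M_f$. There are fewer than $2^h$ choices for the set of entries with centre $x$. If this set has $c$ elements, then the other entries were counted, when $x$ was chosen, by the counter $(c,j-c,y)$ of Type I of epoch $f$. So we obtain at most $9h2^hg_{j-1}$ tuples of $f$-pieces. By Lemma \ref{tri} with $i_*=e-t$, each comes from at most $C_1$ of the tuples in (ii).

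It remains to count the possible $f$. If $f\le e-t-2$, then by \eqref{range} the sum of the positions lies in
$$
[2^{\ell_f},12h^22^{\ell_{f+1}})\subset[2^{\ell_f},2^{\ell_{f+2}})\subset[0,M).
$$
It is then the least residue of $y$, which allows at most two such $f$. There are at most $t+2$ other epochs $f\le e$. The total is at most $(t+4)C_1\cdot9h2^hg_{j-1}=g_j$.
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{upper}
For $n\ge2$ we have $r_{A',h}(n)\ll\log n$.
\end{prop}

\begin{proof}
Given a representation of $n$, write each summand as an element of one of the translates defining $A'$. Let $x$ be the most recent of the centres used, of scale $k$ and epoch $e$. By \eqref{range} we have $2^k\le n<12h^22^k$. This leaves $O(1)$ values of $k$, and we fix one.

The summands are completions of $h$ $e$-pieces whose positions add up to $n$ modulo $M$. By Lemma \ref{tri} with $i_*=e$, a tuple of pieces has at most $C_1$ completions with sum $n$. So it is enough to count the tuples of pieces which occur.

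Those in which $x$ appears $c\ge2$ times are recorded, up to the order of their entries, by the counter $(c,h-c,n)$ of Type I. There are $O(1)$ of them.

If $x$ appears once, then by \eqref{top} the sum of the $h$ sets $\Gamma(P)$ contains an integer $z$ with $Hz\le n<H(z+7h)$. The tuple is therefore recorded, up to order, by one of at most $7h$ counters $(k,n,z)$ of Type II. For given earlier pieces $P_1,\dots,P_{h-1}$, the proportion of candidates $x$ satisfying the two conditions of such a counter is at most
$$
\frac1M\cdot\frac H{2^k}\,|S_{e-1}|\prod_{r=1}^{h-1}|\Gamma(P_r)|.
$$
Since $2T_k|S_{e-1}|\le W_k$, the counter has mean $\Lambda\le W_k^hH/(M2^k)$, which is $O(k)$ by Lemma \ref{mass}. Lemma \ref{greedy} now gives $Z\ll\Lambda+\log M\ll k$, as required.
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{lower}
For all large $n$ we have $r_{A',h}(n)\gg\log n$.
\end{prop}

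\begin{proof}
Define $k$ by $4h2^k\le n<8h2^k$ and let $e$ be its epoch. Put $z=v(n)-2h$, so that $2hU\le z<8hU$, and consider the counter $(k,n,z)$ of Type III at the end of the epoch.

For any centres $x_1,\dots,x_{h-1}$ of scale $k$ and of the first kind, the integer $z-\sum_{r<h}v(x_r)$ lies in $[U,9hU)$, the range of $v(x_h)$. The mean of the counter is therefore
$$
\Lambda=\frac{T_k^h}{(9h-1)UM}\ge\frac{Kk}{9h}=32tgk.
$$
As $\log R\le2k$, we have $g\log R\le\eta\Lambda$. By Lemma \ref{greedy}, the value of the counter is at least $\Lambda/2-\eta\Lambda\ge7\Lambda/16$.

By Lemma \ref{local} (iii) and the independence of the coordinates \eqref{coord}, each of the $t$ counters $(k,n,z,i,\delta_i(n))$ of Type IV has mean at most $\eta\Lambda$. Its value is at most $2\eta\Lambda/\log2\le\Lambda/(4t)$. Hence at least $3\Lambda/16$ tuples $(x_1,\dots,x_h)$ of centres of scale $k$ satisfy
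$$
\sum_rx_r\equiv n\pmod M,\qquad\sum_rv(x_r)=v(n)-2h,
$$
and have $\delta_i(n)-\sum_r\delta_i(x_r)$ regular modulo $m_i$ for all $e-t\le i<e$.

Each such tuple yields a representation of $n$. Indeed,
$$
\sum_r(x_r\bmod M)=(n\bmod M)+c_{e-t}M\qquad\text{with }0\le c_{e-t}<h.
$$
Given a carry $0\le c_i<2h$, regularity provides $s_{i,1},\dots,s_{i,h}\in S_i'$ and an integer $c_{i+1}$ with
$$
c_i+\sum_r\big(\delta_i(x_r)+s_{i,r}\big)=\delta_i(n)+c_{i+1}m_i.
$$
The left side lies in $[0,2hm_i)$, so again $0\le c_{i+1}<2h$. After $t$ steps we arrive at
$$
\sum_r\Big(x_r+\sum_{i=e-t}^{e-1}2^{\ell_i}s_{i,r}\Big)=n-(2h-c_e)2^{\ell_e}.
$$
We make up the difference by adding $0$, $m_{e-1}$ or $2m_{e-1}$ to each $s_{e-1,r}$, which keeps it in $S_{e-1}$. Thus $n=a_1+\cdots+a_h$ with $a_r\in x_r+D_e$.

Finally, $a_r\equiv x_r\pmod M$. By Proposition \ref{caps} (ii) with $j=1$, a given representation arises from at most $g_1^h$ tuples. So $r_{A',h}(n)\gg\Lambda\gg k$.
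\end{proof}

Let $A=A'\cup\{0,1,\dots,n_0\}$, where Proposition \ref{lower} applies for $n>n_0$. The lower bound in \eqref{ET} is clear. For a fixed $a\in A'$ and $j<h$ we have $r_{A',j}(n)\le r_{A',h}(n+(h-j)a)$. By Proposition \ref{upper}, the finitely many new elements therefore create only $O(\log n)$ representations of $n$. Hence $A$ satisfies \eqref{ET}.

\subsection{The running time}
Epoch $e$ has at most $M^2$ counters and, by \eqref{few}, at most $M$ pieces and at most $M$ steps. Each increment depends on the candidate $x$ only through $x\bmod M$, $v(x)$ and \emph{at most one} of the digits $\delta_i(x)$. For Type II this is because $\lfloor x/H\rfloor=\delta_{e-1}(x)+m_{e-1}v(x)$. An increment is thus described by a table with $O(Mm_e^2)=O(M^2)$ entries, each computed by running over the relevant tuples. The table also gives the average of the increment.

It follows that the function to be minimized has the form
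$$
\sum_{i=e-t}^{e-1}\Psi_i\big(x\bmod M,\ v(x),\ \delta_i(x)\big).
$$
For each pair $(x\bmod M,v(x))$ we minimize over each digit separately, and we keep the best pair. All the numbers involved are rationals with $M^{O(1)}$ bits, so the computation is exact. Including the construction of the sets $S_i$, epoch $e$ takes time $O(M_e^{\kappa})$, where the exponent $\kappa$ depends on $h$ but not on $b$.

To decide whether $n\in A'$, we run the epochs with $2^{\ell_e}\le n$. For each centre $x$ of such an epoch we test whether $n-x\in D_e$, by finding the $s_i$ one after another as in Lemma \ref{tri}. The search has at most $C^t$ branches. By \eqref{sizes} we have $M_e\le2n^{1/2^b}$. After enlarging $\kappa$, the total time is $O(n^{\kappa/2^b}(\log n)^{O(1)})$. We now fix $b$ with $\kappa/2^b<\min(\epsilon,1/h)$, which gives (i).

To list $A'\cap[0,N]$, we compute the centres in the same way, write down the sets $x+D_e$ for all scales with $2^k\le N$, and sort. Scale $k$ produces
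$$
O\big(T_k(2^{\ell_e}/M_e)^{1/h}\big)=O\big((k2^k)^{1/h}\big)
$$
integers, so there are $O((N\log N)^{1/h})$ in all. This gives (ii) and completes the proof of Theorem \ref{th1}.

\section{Proof of Theorem \ref{th2}}\label{sec4}

Fix the least prime $q\equiv1\pmod h$, and note that $q>h$. Implied constants now depend only on $h$. For an integer $m\ge1$ we put
$$
Q=q^{6hm},\qquad F=\FF_{Q^m}.
$$
A vector of $F^h$ is a sum of $h$ points of the curve $(x,x^2,\dots,x^h)$ exactly when an associated polynomial splits over $F$. We first show that splitting can always be achieved by a correction from the small subfield $\FF_Q$. The argument is the usual one behind the Chebotarev theorem for function fields.

\begin{lem}\label{split}
For every monic $f\in F[X]$ of degree $h$ there is $u_0\in\FF_Q$ such that $f(X)-u_0^h$ is a product of linear factors over $F$.
\end{lem}

\begin{proof}
Let $u$ be an indeterminate. Let $\sigma$ be the automorphism of $F((1/u))$ which raises the coefficients to the power $Q$, and put $f_i=\sigma^i(f)$ for $0\le i<m$. Modulo $1/u$, the polynomial $u^{-h}f_i(uY)-1$ is $Y^h-1$, which has $h$ simple roots in $\FF_q$. By Hensel's lemma, $f_i(X)-u^h$ has $h$ roots in $F((1/u))$, with distinct leading terms $\zeta u$, where $\zeta^h=1$. In particular its discriminant is a polynomial in $u$ of degree $h(h-1)$.

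Let $L\subset F((1/u))$ be generated over $F(u)$ by the roots of these $m$ polynomials. Its full constant field is $F$. The extension $L/F(u)$ is Galois and its degree $D$ divides $h!^m$, so it is tamely ramified. It is unramified away from infinity and the zeros of the discriminants. By the Hurwitz formula, the genus $g$ of $L$ satisfies
$$
2g-2\le-2D+D\big(mh(h-1)+1\big),\qquad\text{whence}\qquad2g\le mh^2D.
$$

The automorphism $\sigma$ preserves $L$ and has order $m$ on it. Its fixed field $L_0$ lies in $\FF_Q((1/u))$, so it has full constant field $\FF_Q$. Comparing degrees, we get $L=L_0F$ and $[L_0:\FF_Q(u)]=D$. Since $L$ is a constant field extension of $L_0$, the two have the same genus, and a place of $L$ above a place of degree one of $L_0$ has residue field $F$ (see \cite[Section 3.6]{St}).

Now $2mh^2D\le q^{(h+3)m}\le\sqrt Q$. By Theorem \ref{weil}, $L_0$ has more than $Q/2\ge D$ places of degree one. At most $D$ of them are poles of $u$, so at one of them $u$ takes a value $u_0\in\FF_Q$. Choose a place of $L$ above it. The roots of $f(X)-u^h$ are integral over $F[u]$, so we may reduce them at this place. This gives the required factorization over $F$.
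\end{proof}

Define
$$
V_m=\{(x,x^2,\dots,x^{h-1},x^h+s):\ x\in F,\ s\in\FF_Q\}\subset F^h.
$$

\begin{lem}\label{curve}
Every vector of $F^h$ has at least one and at most $h!Q^h$ representations as a sum of $h$ elements of $V_m$.
\end{lem}

\begin{proof}
Once the $h$ parameters $s$ are chosen, Newton's identities determine the parameters $x$ up to order. This gives the upper bound.

Given $(p_1,\dots,p_h)$, the same identities provide a monic $f\in F[X]$ of degree $h$ whose roots have these power sums. The roots of $f-w$ have power sums $p_1,\dots,p_{h-1},p_h+hw$. Take $w=u_0^h$ from Lemma \ref{split}. We may then use the roots of $f-w$ as the parameters $x$, with $s_1=-hw$ and $s_2=\cdots=s_h=0$.
\end{proof}

We identify $F^h$ with $\FF_q^d$, where $d=6h^2m^2$, by means of the polynomial basis of $F$ given by Theorem \ref{shoup}. Writing a vector as $d$ digits in base $q$ creates $d$ unknown carries. To share this cost between $m$ vectors, we interleave their digits.

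Put $L_m=d(m+1)$. We arrange the digits of an integer in $[0,q^{L_m})$ in an array: the coefficient of $q^{c(m+1)+j}$ goes to column $c$ and row $j$, where $0\le c<d$ and $0\le j\le m$. In an addition, a carry thus passes from each row to the next one, and from row $m$ to row $0$ of the next column. Let $B_m$ be the set of integers in $[0,q^{L_m})$ whose rows $0,\dots,m-1$ all belong to $V_m$. Row $m$ is unrestricted.

\begin{lem}\label{array}
Every residue $w$ modulo $q^{L_m}$ has at least one and at most $\exp(O(m^2))$ representations as a sum of $h$ elements of $B_m$.
\end{lem}

\begin{proof}
In a sum of $h$ integers all carries lie in $[0,h-1]$. For the upper bound, fix the carries entering row $0$, and row $m$ of each summand. There are at most $h^dq^{hd}$ ways to do so. Once the rows before row $j<m$ are chosen, the carries entering row $j$ are known. So is the sum in $\FF_q^d$ of the rows $j$ of the summands. By Lemma \ref{curve}, the number of representations is at most $h^dq^{hd}(h!Q^h)^m=\exp(O(m^2))$.

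For existence, let $w_c$ be the digit of $w$ in row $m$ and column $c$. We prescribe the carry $\gamma_c$ entering column $c$ as follows: $\gamma_0=0$, and $\gamma_{c+1}$ is $0$ if $w_c=q-1$ and $1$ otherwise. Assuming these carries, Lemma \ref{curve} lets us choose the rows $0,\dots,m-1$ of the summands in turn so as to produce the corresponding rows of $w$. Let $\gamma_c'$ be the carry which then enters row $m$ in column $c$. We have
$$
0<q-h\le w_c+q\gamma_{c+1}-\gamma_c'\le2(q-1),
$$
so we can choose the $h$ free digits of this column with sum $w_c+q\gamma_{c+1}-\gamma_c'$. This produces the digit $w_c$, and the outgoing carry is the prescribed one.
\end{proof}

We assemble the blocks as in \cite{JPSZ}, leaving the leading block free. For $J\ge0$ put $\lambda_J=L_1+\cdots+L_J$ and
$$
E_J=\Big\{\sum_{m=1}^Jq^{\lambda_{m-1}}\beta_m:\ \beta_m\in B_m\Big\}\subset[0,q^{\lambda_J}).
$$
Then $E_0=\{0\}$, and $E_J\subset E_{J+1}$ because $0\in B_{J+1}$. By Lemma \ref{array} applied to one block after another, every residue modulo $q^{\lambda_J}$ has at least one and at most $\exp(O(J^3))$ representations as a sum of $h$ elements of $E_J$. Our basis is
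$$
A=\bigcup_{J\ge0}\{a+q^{\lambda_J}z:\ a\in E_J,\ 0\le z<hq^{L_{J+1}}\}.
$$

The integers $0\le n<h$ belong to $A$, hence to $hA$. For $n\ge h$, choose $J$ with $hq^{\lambda_J}\le n<hq^{\lambda_{J+1}}$, and $a_1,\dots,a_h\in E_J$ whose sum is congruent to $n$ modulo $q^{\lambda_J}$. This sum is less than $n$, so it equals $n-q^{\lambda_J}z$ with $0\le z<hq^{L_{J+1}}$. Replacing $a_1$ by $a_1+q^{\lambda_J}z$ shows that $r_{A,h}(n)\ge1$.

For the upper bound, let $n\ge2$ and let $J_0$ be least with $q^{\lambda_{J_0}}>n$. Since $\lambda_J\asymp J^4$, we have $J_0\ll(\log n)^{1/4}$. Every element of $A\cap[0,n]$ can be written as above with $J\le J_0$, for if $J>J_0$ then $z=0$ and $a\in E_{J_0}$. The pairs $(J,z)$ of the $h$ summands can be chosen in at most
$$
\big((J_0+1)hq^{L_{J_0+1}}\big)^h=\exp(O(J_0^3))
$$
ways. The parts $a$ then lie in $E_{J_0}$ and have a known sum. Therefore
$$
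r_{A,h}(n)\le\exp(O(J_0^3))\le\exp\big(O((\log n)^{3/4})\big).
$$

Finally, to decide whether $n\in A$ we try each $J\le J_0$. This determines $a$ and $z$, and it remains to check the size of $z$ and the rows of $a$. A vector $(y_1,\dots,y_h)$ lies in $V_m$ if and only if $y_j=y_1^j$ for $j<h$ and $(y_h-y_1^h)^Q=y_h-y_1^h$. By Theorem \ref{shoup}, building $F$ and checking these equations takes time polynomial in $m\le J_0$. So $A$ is explicit, and Theorem \ref{th2} is proved.

\section{Between Theorems \ref{th1} and \ref{th2}}\label{sec5}

One would like an explicit set satisfying \eqref{ET}, and neither proof gives one. In Theorem \ref{th1}, the number $t$ of blocks tends to infinity as $\epsilon$ tends to $0$, and each block costs a constant factor in the number of representations. In Theorem \ref{th2}, the multiplicity of $V_m$, the free rows and the free leading block each cost a factor $\exp(O(J_0^3))$. In particular we do not reach the bound $\exp((\log n)^{\epsilon})$ proposed in \cite{JPSZ} for explicit bases.

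\end{document}
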